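\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\fb}{\mathcal F_b}
\newcommand{\rot}{\operatorname{rot}}

\title{Knot filtered embedded contact homology of $T(2,q)$\\ by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nelson and Weiler computed the knot filtered embedded contact homology of the
standard transverse $T(2,q)$ torus knot in the tight 3-sphere, for rotation
numbers equal to or slightly above $2q$. Most of their proof is devoted to the
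ECH index. We give a short proof in which no index is computed. An explicit
perturbation of the ellipsoid $E(2,q)$ has exactly as many generators of low
action as the ECH spectrum requires. Hence their differentials vanish, and the
$U$ map arranges them in order of knot filtration. For rotation number
$2q+\delta$ the argument works in all gradings, up to the explicit filtration
level $2q\lceil 1/\delta\rceil$.
\end{abstract}

\tableofcontents

\section{Introduction}

Hutchings \cite{HuMAC} showed that linking with an elliptic Reeb orbit filters
embedded contact homology (ECH), and he computed the resulting invariant for the
standard transverse unknot. Nelson and Weiler \cite{NW} extended the definition
to rational rotation numbers and computed it for the positive torus knots
$T(2,q)$. Their sequel \cite{NW2} treats all $T(p,q)$, using a larger chain
complex with nonzero differential.

The generators of the complex in \cite{NW} and their filtration levels are easy
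to list. The difficulty is to find their gradings. This is done in
\cite[\S\S3--5]{NW} by computing relative Chern numbers, relative intersection
pairings and Conley--Zehnder indices in three trivializations, deriving a closed
formula for the ECH index, and ordering its values by a case analysis. Here we
replace all of these steps by a dimension count and one application of the $U$
map.

\subsection{Background on embedded contact homology}\label{ss:background}

We use $\Z/2$ coefficients and refer to \cite{lecture} for the foundations. Let
$(Y,\xi)$ be a closed connected contact 3-manifold with $H_1(Y)=0$, and let
$\lambda$ be a nondegenerate contact form for $\xi$. A \emph{generator} is a
finite product $\alpha=\prod\alpha_i^{m_i}$ of distinct simple Reeb orbits with
positive multiplicities, where $m_i=1$ if $\alpha_i$ is hyperbolic. Each generator
has an integer grading and an action $\A(\alpha)=\sum m_i\int_{\alpha_i}\lambda$.
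The generators form a basis of the chain complex $ECC(\lambda)$.

The differential $\partial$, of degree $-1$, and the chain map $U$, of degree
$-2$, both count $J$-holomorphic currents in $\R\times Y$ for a generic
$\lambda$-compatible $J$. Both preserve the span $ECC^L(\lambda)$ of the
generators with $\A<L$. We write $ECH^L(\lambda)$ for the homology of this
subcomplex.

Let $b$ be a simple elliptic orbit. Its rotation number $\rot(b)$ is measured in
the framing whose pushoff has linking number zero with $b$. The \emph{knot
filtration} is
\[
\fb(b^B\alpha)=B\rot(b)+\ell(\alpha,b),
\]
where $\alpha$ does not contain $b$ and $\ell$ is the total linking number.

\begin{theorem}[{Hutchings \cite[Lem.~5.1, Thm.~5.3]{HuMAC}}]\label{thm:H}
If there is a $J$-holomorphic current from $\alpha$ to $\beta$, then
$\fb(\alpha)\ge\fb(\beta)$. The graded homology $ECH^{\fb\le K}(\lambda)$ of the
subcomplex spanned by the generators with $\fb\le K$ depends only on $Y$, $\xi$,
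$b$, $\rot(b)$ and $K$.
\end{theorem}

This invariant is denoted by $ECH^{\fb\le K}(Y,\xi,b,\rot(b))$.

Now let $S^3$ be the unit sphere in $\C^2$, with coordinates $(z,w)$, and let
$\xi_{std}$ be its field of complex tangent lines. Fix an odd integer $q\ge1$. The
flow
\begin{equation}\label{eq:flow}
\varphi_t(z,w)=\big(e^{2\pi it/2}z,\ e^{2\pi it/q}w\big)
\end{equation}
preserves $\xi_{std}$ and is positively transverse to it. Its generator $R$ is
therefore the Reeb field of a contact form $\lambda_0$ for $\xi_{std}$. Radial
projection identifies $\lambda_0$ with the standard form on the boundary of the
ellipsoid $E(2,q)$. Let $N_0\le N_1\le\cdots$ be the numbers $2i+qj$ with
$i,j\in\Z_{\ge0}$, listed with multiplicity; thus $N_k$ is the number usually
written $N_k(2,q)$. We use two standard facts, neither of which involves a knot
filtration.

\begin{theorem}[Hutchings]\label{thm:S3}
Let $\lambda$ be a nondegenerate contact form for $(S^3,\xi_{std})$.
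\begin{enumerate}[\em (i)]
\item $ECH(\lambda)$ has a basis $\zeta_0,\zeta_1,\dots$, where $\zeta_k$ has
grading $2k$ and $U\zeta_{k+1}=\zeta_k$.
\item If $\lambda<C\lambda_0$ for a constant $C$, and $CN_k<L$, then $\zeta_k$
lies in the image of $ECH^L(\lambda)\to ECH(\lambda)$.
\end{enumerate}
\end{theorem}

For (i) see \cite[\S3.7, \S4.1]{lecture}. Part (ii) is the monotonicity of the ECH
spectrum together with its value on ellipsoids
\cite[Thm.~1.1, Prop.~1.2]{qech}.

\subsection{Main result and organization}\label{ss:main}

A nondegenerate elliptic orbit has irrational rotation number. A rational rotation
number $\theta$ is treated in \cite{NW} by taking a direct limit over contact forms
whose rotation numbers decrease to $\theta$. We call this limit $D^K(\theta)$; its
definition is recalled in \S\ref{s:cob}. We let the filtration level approach its
value from above as well, and set
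\begin{equation}\label{eq:conv}
ECH^{\fb\le K}(Y,\xi,b,\theta)=\varprojlim_{K'>K}D^{K'}(\theta).
\end{equation}
Thus a class whose filtration level decreases to $K$ is counted at level $K$. See
Remark~\ref{rem:endpoint} for the role of this convention. Put
\[
r_k=\#\{j<k \mid N_j=N_k\},
\]
which is $\$N_k(2,q)-1$ in the notation of \cite{NW}. The following is the main
theorem of \cite{NW}, with an explicit range in part (ii).

\begin{theorem}\label{thm:main}
Let $q$ be odd and positive, and let $b_0=\{z^2+w^q=0\}\subset S^3$ be the standard
right-handed transverse $T(2,q)$ knot. Let $k\ge0$.
\begin{enumerate}[\em (i)]
\item For every $K\in\R$,
\[
ECH_{2k}^{\fb\le K}(S^3,\xi_{std},b_0,2q)=
\begin{cases}\Z/2&K\ge N_k,\\0&\text{otherwise.}\end{cases}
\]
\item For every irrational $\delta>0$ and every $K<2q\lceil1/\delta\rceil$,
\[
ECH_{2k}^{\fb\le K}(S^3,\xi_{std},b_0,2q+\delta)=
\begin{cases}\Z/2&K\ge N_k+\delta r_k,\\0&\text{otherwise.}\end{cases}
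\]
\end{enumerate}
In both cases the homology vanishes in all other gradings.
\end{theorem}

\begin{remark}[Endpoints]\label{rem:endpoint}
We also compute $D^K(2q)$ itself. It is given by the formula in (i), except that
$D^K_{2k}(2q)=0$ when $K=N_k$ and $r_k>0$. This exception is forced by (ii). For
example, when $q=3$ the class of grading $12$ appears at level $6+\delta$, which
exceeds $N_6=6$ for every $\delta>0$. At such endpoints the formula of \cite{NW}
must therefore be read with the convention \eqref{eq:conv}. At all other levels the
convention has no effect.
\end{remark}

\subsubsection*{Reeb dynamics}
In \S\ref{s:dynamics} we divide $\lambda_0$ by a function of $|f|^2$, where $f$ is a
polynomial defining the knot. The short simple orbits of the new form are the knot
$b$, a hyperbolic orbit $h$ and an elliptic orbit $e$. This configuration of orbits,
and the degree $d$ used below, are those of Nelson and Weiler \cite{NW}, who use a
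Morse--Bott perturbation in the manner of Bourgeois \cite{B}. Rescaling by a
function of $|f|^2$ is a device from the study of Milnor open books; see
Caubel, N\'emethi and Popescu-Pampu \cite{CNP}. It yields one identity,
\eqref{eq:key}, which gives both the rotation number of $b$ and a lower bound on the
linking number of every other orbit.

\subsubsection*{Counting generators}
In \S\ref{s:count} we observe that the generators $b^Bh^He^E$ of low action are
exactly as numerous as the classes that Theorem~\ref{thm:S3}(ii) requires them to
represent. So each represents some $\zeta_k$, and $U$ sends each to its predecessor.
Since $U$ cannot increase $\fb$, the filtration levels occur in increasing order.
This proves Theorem~\ref{thm:main}(ii). The use of $U$ to order spectral invariants
is familiar for the action filtration \cite{qech,CGH}. That the ECH spectrum of the
unperturbed form is that of an ellipsoid is remarked in \cite[\S6.2]{NW}, and the
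known ECH of $S^3$ is used to shorten the index calculation in \cite{NW2}. What is
new here is that for $T(2,q)$ these facts remove that calculation altogether.

\subsubsection*{Rational rotation numbers}
In \S\ref{s:cob} we let $\delta\to0$ and prove Theorem~\ref{thm:main}(i). As in
\cite{HuMAC,NW}, we rely on the cobordism maps of Hutchings and Taubes \cite{HT}.
The independence of $D^K(\theta)$ from choices, also proved in \cite{NW}, follows
from cofinality. No result of \cite{NW} or \cite{NW2} is used in our proofs.

\section{From the Milnor fibration to Reeb dynamics}\label{s:dynamics}

In this section $q\ge3$ and $\xi=\xi_{std}$. The unknotted case $q=1$ needs no
perturbation and is handled in \S\ref{ss:filtration}.

\subsection{The open book}

The flow \eqref{eq:flow} has two exceptional orbits: $e=\{w=0\}$, of period $2$, and
$h=\{z=0\}$, of period $q$. All other orbits are regular, of period $2q$. Define
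\[
f:S^3\to\C,\qquad f(z,w)=z^2-w^q/q,\qquad b=f^{-1}(0).
\]
Since $q$ is odd, each of $b$ and $b_0$ is a single regular orbit. They are isotopic
through regular orbits, and hence related by a contact isotopy
\cite[\S2.6]{Geiges}. So we may work with $b$.

We have $f\circ\varphi_t=e^{2\pi it}f$, that is, $df(R)=2\pi if$. The complex
differential of the polynomial $f$ is nonzero on $S^3$, and
$\C^2=\C R\oplus\xi$. Along $b$ we have $df(R)=0$, so there $df:\xi\to\C$ is a
complex linear isomorphism. Consequently $\ell(\gamma,b)$ is the winding number of
$f$ along $\gamma$, for any loop $\gamma$ disjoint from $b$. In particular
\begin{equation}\label{eq:link}
\ell(e,b)=2,\qquad \ell(h,b)=q.
\end{equation}
Moreover $df|_\xi$ gives the framing of $b$ used to define $\rot(b)$, because the
corresponding pushoff is a nearby level set of $f$.

\subsection{An invariant Morse function}

The function $g=|f|^2:S^3\to[0,1]$ is invariant under $\varphi_t$.

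\begin{lemma}\label{lem:morse}
The critical set of $g$ is $b\cup h\cup e$. On the slice $\{w>0\}$ transverse to
$h$, with coordinate $z=x+iy$, and on the slice $\{z>0\}$ transverse to $e$, with
coordinate $w$, we have respectively
\[
g=q^{-2}-(3x^2-y^2)/q+O(|z|^4),\qquad g=1-2|w|^2+O(|w|^3).
\]
\end{lemma}

\begin{proof}
The expansions follow by substituting $w=\sqrt{1-|z|^2}$ and $z=\sqrt{1-|w|^2}$.
Away from $e\cup h$ put $u=|z|^2$, $v(u)=(1-u)^{q/2}/q$ and
$\psi=2\arg z-q\arg w$. Then
\[
g=u^2+v^2-2uv\cos\psi .
\]
At a critical point $\cos\psi=\pm1$ and $(u\mp v)(1\mp v')=0$. Since $|v'|\le1/2$,
this forces $g=(u\mp v)^2=0$.
\end{proof}

Let $X$ be the section of $\xi$ with $d\lambda_0(X,\cdot)=-dg$. It is
$\varphi_t$-invariant, preserves $g$, and vanishes exactly on $b\cup h\cup e$.

\begin{lemma}\label{lem:X}
We have $df(X)=2\pi i\,af$ for a smooth function $a\ge0$, which equals a constant
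$a_0>0$ on $b$.
\end{lemma}

\begin{proof}
Let $\omega$ be the standard area form on $\C$, and define $a$ by
$f^*\omega|_\xi=\pi a\,d\lambda_0|_\xi$. This function is $\varphi_t$-invariant.
Since $df|_\xi$ is complex linear, $a\ge0$, with equality exactly where
$df|_\xi=0$. At such points the formula is trivial. Elsewhere $df|_\xi$ is onto, and
for $V\in\xi$,
\[
\omega\big(df(X),df(V)\big)=-\pi a\,dg(V)=-2\pi a\langle f,df(V)\rangle
=\omega\big(2\pi i\,af,df(V)\big).\qedhere
\]
\end{proof}

Let $\bar X$ be the projection of $X$ to the orbifold $S^3/S^1$. We need two facts
about its nonconstant closed orbits.
\begin{itemize}
\item[(P1)] Their periods are bounded below by some $P>0$.
\item[(P2)] Those in $\{g\le s\}$ have minimal period $(1+o(1))/a_0$ as $s\to0$.
\end{itemize}
For (P1), an orbit of very small period stays in one of finitely many orbifold
charts, and lifts to a closed orbit in the plane after at most $q$ turns. A
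nonconstant closed orbit of a vector field with Lipschitz constant $C$ has period at
least $2\pi/C$ \cite{Yorke}. For (P2), use $f$ as the coordinate on a slice
transverse to $b$. Then $\bar X$ is tangent to the circles $|f|=\mathrm{const}$, and
it equals $2\pi i\,a_0f+O(|f|^2)$ by Lemma~\ref{lem:X}.

\subsection{The perturbed Reeb flow}

\begin{proposition}\label{prop:model}
Let $\delta>0$ be irrational, $0<L<2q\lceil1/\delta\rceil$ and $0<\varepsilon<1$.
There is a nondegenerate contact form $\lambda$ for $\xi$ with the following
properties.
\begin{enumerate}[\em (i)]
\item $(1-\varepsilon)\lambda_0<\lambda<(1+\varepsilon)\lambda_0$.
\item The circles $b$ and $e$ are elliptic Reeb orbits, $h$ is a hyperbolic Reeb
orbit, and $\rot(b)=2q+\delta$.
\item Every other simple Reeb orbit has action greater than $L$.
\item Every simple Reeb orbit $\gamma\ne b$ satisfies
$\ell(\gamma,b)\ge(1-\varepsilon)\A(\gamma)$.
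\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa=\delta/(2qa_0)$. For small $s>0$, choose a smooth function $\chi$ on
$[0,1]$ with
\[
\chi(0)=1,\qquad \chi'(0)=\kappa,\qquad 0<\chi'\le\kappa,\qquad
\chi'<\min(s,P/L)\ \text{ on }[s,1].
\]
We first verify (i)--(iv) for $\lambda_\chi=\lambda_0/\chi(g)$. Since
$1\le\chi\le1+(\kappa+1)s$, property (i) holds for small $s$. The Reeb field of
$\lambda_\chi$ is
\[
R_\chi=\chi(g)R+\chi'(g)X,
\]
as one checks by contracting it with $\lambda_\chi$ and $d\lambda_\chi$. It
preserves $g$ and is tangent to $b$, $h$ and $e$. By Lemma~\ref{lem:X},
\begin{equation}\label{eq:key}
df(R_\chi)=2\pi i\,\big(\chi(g)+\chi'(g)a\big)f .
\end{equation}
Thus $f$ makes at least one turn per unit time along every trajectory other than
$b$, which gives (iv).

\emph{Proof of (ii).} Linearize \eqref{eq:key} along $b$. In the framing
$df|_\xi$, the linearized flow is multiplication by $e^{2\pi i(1+\kappa a_0)t}$. The
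period of $b$ is $2q$, so $b$ is elliptic with
$\rot(b)=2q(1+\kappa a_0)=2q+\delta$.

For $\gamma=h$ or $e$, work in the slice of Lemma~\ref{lem:morse}, where $\bar X$ is
the Hamiltonian vector field of $g$. The linearized return map of $R_\chi$ is the
linearized flow of $\bar X$ for time $\chi'(g)\A(\gamma)>0$, composed with the return
map of $R$. At $h$ the function $g$ has a nondegenerate saddle and the return map of
$R$ is $-1$, so $h$ is hyperbolic. At $e$ both factors are rotations, and the angle
of the first is a fixed nonzero multiple of $\chi'(1)/\chi(1)$. After a slight change
of $\chi$ near $1$, the total angle is an irrational multiple of $2\pi$. Then $e$ is
elliptic, and all covers of $b$, $h$ and $e$ are nondegenerate.

\emph{Proof of (iii).} Suppose another simple orbit $\gamma$ has period $T\le L$. It
projects to a nonconstant closed orbit of $\bar X$ with period $\chi'(g)T$. By (P1),
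$\gamma$ lies in $\{g<s\}$. By (P2),
\[
T\ge\frac{1-o(1)}{\kappa a_0}=\frac{2q}{\delta}-o(1)\qquad\text{as }s\to0 .
\]
The tube $\{g<s\}$ shrinks to $b$, and $R_\chi-R=o(1)$ on it. Hence $T=2qm+o(1)$,
where the integer $m$ is the number of times $\gamma$ runs along the tube. For small
$s$ it follows that $m\ge\lceil1/\delta\rceil$, and then that $T>L$. This is a
contradiction.

\emph{Nondegeneracy.} Finally let $\lambda=(1+\sigma)\lambda_\chi$, where $\sigma$ is
$C^\infty$-small and generic among functions whose 2-jet vanishes along
$b\cup h\cup e$. This form is nondegenerate, and (i) and (ii) persist. So does (iii),
by compactness and the nondegeneracy of the orbits of $\lambda_\chi$ with action at
most $L$. The difference $R_\lambda-R_\chi$ of the Reeb fields is $C^1$-small and
vanishes on $b$, while $|f|$ is comparable to the distance from $b$. So we may assume
$|df(R_\lambda-R_\chi)|\le2\pi\varepsilon|f|$. With \eqref{eq:key}, this gives (iv).
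\end{proof}

\section{Computation of knot filtered ECH}\label{s:count}

Fix an irrational $\delta>0$ and a level $K<2q\lceil1/\delta\rceil$. Choose
$L\notin\Z$ with
\[
\max(K,0)<L<2q\lceil1/\delta\rceil,
\]
and let $n=\#\{k\mid N_k<L\}$.

\subsection{Degrees}

Define the \emph{degree} of a triple
$(B,H,E)\in\Z_{\ge0}\times\{0,1\}\times\Z_{\ge0}$ to be $d=2qB+qH+2E$.

\begin{lemma}\label{lem:sort}
There are exactly $n$ triples with $d<L$, and each has $B\delta<1$. Their values of
$d+B\delta$, in increasing order, are $N_k+\delta r_k$ for $k=0,\dots,n-1$.
\end{lemma}

\begin{proof}
The map $(B,H,E)\mapsto(i,j)=(E,2B+H)$ is a bijection onto $\Z_{\ge0}^2$ with
$d=2i+qj$. So the degrees below $L$, with multiplicity, are $N_0,\dots,N_{n-1}$. If
$d<L$ then $B\le\lceil1/\delta\rceil-1$, so $B\delta<1$. The numbers $d+B\delta$ are
therefore ordered first by $d$ and then by $B$. For fixed $d$, the parity of $d$
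determines $H$, and there is exactly one triple for each integer $B$ with
$0\le 2qB\le d-qH$. Hence the triple in position $k$ has $d=N_k$ and $B=r_k$.
\end{proof}

\subsection{The chain complex}

Let $q\ge3$. Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
(1+\varepsilon)\lfloor L\rfloor<L<(1-\varepsilon)\lceil L\rceil,\qquad
K<(1-\varepsilon)L,
\end{equation}
and take $\lambda$ from Proposition~\ref{prop:model}. The action of $b^Bh^He^E$ lies
between $(1-\varepsilon)d$ and $(1+\varepsilon)d$. By \eqref{eq:eps} and
Proposition~\ref{prop:model}(ii),(iii), the generators of $ECC^L(\lambda)$ are thus
exactly the $n$ products $b^Bh^He^E$ with $H\in\{0,1\}$ and $d<L$. By
\eqref{eq:link},
\begin{equation}\label{eq:F}
\fb(b^Bh^He^E)=d+B\delta .
\end{equation}

\begin{proposition}\label{prop:count}
The differential vanishes on $ECC^L(\lambda)$. Its generators can be labeled
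$\alpha_0,\dots,\alpha_{n-1}$ so that $\alpha_k$ represents $\zeta_k$ and
$\fb(\alpha_k)=N_k+\delta r_k$.
\end{proposition}

\begin{proof}
For $k<n$ we have $(1+\varepsilon)N_k<L$. By Theorem~\ref{thm:S3}(ii), the image of
$ECH^L(\lambda)$ in $ECH(\lambda)$ contains the $n$ independent classes
$\zeta_0,\dots,\zeta_{n-1}$. But $ECC^L(\lambda)$ has dimension $n$. Therefore its
differential vanishes, and it maps isomorphically onto the span of these classes.
This isomorphism is graded, so for each $k<n$ there is exactly one generator
$\alpha_k$ of grading $2k$, and it represents $\zeta_k$.

For $0<k<n$, the chain $U\alpha_k$ lies in $ECC^L(\lambda)$ and represents
$\zeta_{k-1}$. Hence $U\alpha_k=\alpha_{k-1}$, and there is a $J$-holomorphic current
from $\alpha_k$ to $\alpha_{k-1}$. Theorem~\ref{thm:H} now gives
\[
\fb(\alpha_0)\le\fb(\alpha_1)\le\dots\le\fb(\alpha_{n-1}).
\]
The values follow from \eqref{eq:F} and Lemma~\ref{lem:sort}.
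\end{proof}

\subsection{The knot filtration}\label{ss:filtration}

By Theorem~\ref{thm:H}, the next statement implies Theorem~\ref{thm:main}(ii). Here
$q\ge1$ is odd, and for $q=1$ we put $b=\{w=0\}$. This is again a regular orbit of
\eqref{eq:flow}, so it is contact isotopic to $b_0$.

\begin{proposition}\label{prop:irr}
There is a nondegenerate contact form $\lambda$ for $\xi_{std}$, having $b$ as an
elliptic orbit with $\rot(b)=2q+\delta$, such that for every $K'\le K$ the map
\[
ECH^{\fb\le K'}(\lambda)\longrightarrow ECH(\lambda)
\]
is injective, with image spanned by the $\zeta_k$ satisfying $N_k+\delta r_k\le K'$.
\end{proposition}

\begin{proof}
Note that $N_k+\delta r_k\le K$ implies $k<n$.

For $q\ge3$ use the form above. We have
$\fb(b)>2q>(1-\varepsilon)\A(b)$. Together with
Proposition~\ref{prop:model}(iv), this shows that $\fb\ge(1-\varepsilon)\A$ on all
generators. By \eqref{eq:eps}, every generator with $\fb\le K$ lies in
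$ECC^L(\lambda)$. Now apply Proposition~\ref{prop:count}.

For $q=1$ use the boundary of the ellipsoid $E(2+\delta,1)$. Its simple orbits are
$b$, with action and rotation number $2+\delta$, and an elliptic orbit $\gamma$ of
action $1$ which links $b$ once. In order of increasing action, the generators
represent $\zeta_0,\zeta_1,\dots$ \cite[\S3.7]{lecture}. Each is uniquely of the form
$b^B\gamma^{H+2E}$ with $H\in\{0,1\}$, and has $\fb=\A=d+B\delta$. This value is less
than $\lceil L\rceil$ exactly when $d<L$, so the claim follows from
Lemma~\ref{lem:sort}.
\end{proof}

\section{Cobordism maps and rational rotation numbers}\label{s:cob}

\subsection{Filtered cobordism maps}

Let $b$ be a transverse knot in $(Y,\xi)$, where $H_1(Y)=0$. All contact forms in
this section define $\xi$ and have $b$ as an elliptic Reeb orbit. A form $\lambda$ is
\emph{$L$-nondegenerate} if its orbits of action less than $L$ are nondegenerate and
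no product of orbits has action exactly $L$. This suffices to define
$ECC^L(\lambda)$. Scaling identifies $ECC^L(\lambda)$ with $ECC^1(\lambda/L)$ and
preserves $\fb$, so we normalize the action bound to be $1$.

We use the following results of Hutchings and Taubes \cite[Thm.~1.9, \S5]{HT}, in the
chain level formulation of \cite[Prop.~6.2]{HuMAC}. For the gradings see \cite{CG}.

\begin{theorem}\label{thm:HT}
Let $\mu_+>\mu_-$ be $1$-nondegenerate forms. Complete the region between their
graphs in the symplectization to $\R\times Y$, and let $J$ be a cobordism compatible
almost complex structure which is generic on the ends. Then there is a grading
preserving chain map $ECC^1(\mu_+)\to ECC^1(\mu_-)$ with the following properties.
\begin{enumerate}[\em (i)]
\item A coefficient is nonzero only if a broken $J$-holomorphic current joins the two
generators.
\item Up to chain homotopy, these maps are independent of choices and compatible
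with composition. The homotopies satisfy {\em (i)} for some member of a prescribed
path of almost complex structures, respectively of the family obtained by stretching
the neck.
\item If $\mu_+/\mu_-$ is constant, the map can be taken to be the inclusion.
\item If $\mu_\pm=\lambda_\pm/L$ with $\lambda_\pm$ nondegenerate, the direct limit of
the induced maps as $L\to\infty$ is an isomorphism $ECH(\lambda_+)\to ECH(\lambda_-)$.
\end{enumerate}
\end{theorem}

Let $V^K(\mu)$ be the homology of the subcomplex of $ECC^1(\mu)$ where $\fb\le K$.
Write $\mu_+\succ\mu_-$ if $\mu_+>\mu_-$ and the corresponding rotation numbers of $b$
satisfy $\theta_+\ge\theta_-$. The next proof is Hutchings' argument
\cite[\S7]{HuMAC}, applied to unequal rotation numbers as in \cite[\S7.4]{NW}.

\begin{lemma}\label{lem:functor}
For $\mu_+\succ\mu_-$, the chain maps above induce canonical maps
$V^K(\mu_+)\to V^K(\mu_-)$ which are compatible with composition.
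\end{lemma}

\begin{proof}
The cylinder $\R\times b$ is symplectic. We use only those $J$ for which it is
holomorphic. They form a contractible set, and the condition is preserved by gluing
and stretching. By Theorem~\ref{thm:HT}(i),(ii), it suffices to show that no
irreducible holomorphic curve $C$ in a level of a broken current increases $\fb$. We
treat a cobordism level; a symplectization level is the case $\theta_+=\theta_-$.

For $C=\R\times b$ the claim is the inequality $\theta_+\ge\theta_-$. Otherwise let $C$
run from $\alpha_+$ to $\alpha_-$, and let $\eta_\pm$ be its slices far out on the two
ends. These are disjoint from $b$. A positive end at $b^j$ winds at most
$\lfloor j\theta_+\rfloor$ times around $b$, and a negative end at least
$\lceil j\theta_-\rceil$ times \cite[\S3]{HWZ}. Together with positivity of
intersections with $\R\times b$, this gives
\[
\fb(\alpha_+)\ge\ell(\eta_+,b)\ge\ell(\eta_-,b)\ge\fb(\alpha_-).\qedhere
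\]
\end{proof}

\subsection{The direct limit}

Fix $\theta\in\R$. Suppose that $\lambda_1>\lambda_2>\cdots$, that $\lambda_j$ is
$L_j$-nondegenerate with $L_j$ increasing to $\infty$, and that the rotation numbers
$\theta_j>\theta$ decrease to $\theta$. Every knot admissible family in the sense of
\cite{NW} has these properties along any sequence of parameters decreasing to zero.
The direct limit considered there is
\[
D^K(\theta)=\varinjlim_j V^K(\lambda_j/L_j).
\]

\begin{proposition}\label{prop:cofinal}
$D^K(\theta)$ depends only on $Y$, $\xi$, $b$, $\theta$ and $K$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of all $1$-nondegenerate forms with $\rot(b)>\theta$,
ordered by $\succ$. Since $\lambda_j/L_j\to0$ uniformly and $\theta_j\to\theta$, each
$\mu\in\mathcal P$ satisfies $\mu\succ\lambda_j/L_j$ for large $j$. So $\mathcal P$ is
directed and the sequence is cofinal in it. By Lemma~\ref{lem:functor},
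$D^K(\theta)=\varinjlim_{\mu\in\mathcal P}V^K(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $K$. Choose irrational numbers $\delta_j$ decreasing to $0$ with
$K+1<2q\lceil1/\delta_j\rceil$. Let $\lambda_j$ be the form given by
Proposition~\ref{prop:irr} for $\delta_j$ and the level $K+1$, rescaled so that
$\lambda_1>\lambda_2>\cdots$. As $j$ and generic $L$ vary, the forms $\lambda_j/L$ are
cofinal in $\mathcal P$. Taking the limit in $L$ first and using
Theorem~\ref{thm:HT}(iii), we obtain
\[
D^{K'}(2q)=\varinjlim_j ECH^{\fb\le K'}(\lambda_j).
\]
For $K'\le K+1$, each group on the right injects into $ECH(\lambda_j)$. The transition
maps are restrictions of the graded isomorphisms of Theorem~\ref{thm:HT}(iv), which
must send $\zeta_k$ to $\zeta_k$. The limit is therefore an increasing union:
\[
D^{K'}(2q)=\operatorname{span}\{\zeta_k\mid N_k+\delta_jr_k\le K'
\text{ for some }j\}.
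\]
The condition on $k$ says that either $N_k<K'$, or $N_k=K'$ and $r_k=0$. Taking $K'=K$
proves the assertion of Remark~\ref{rem:endpoint}. For every $K'$ with
$K<K'<\lfloor K\rfloor+1$, the condition says that $N_k\le K$. So the inverse system
\eqref{eq:conv} stabilizes, and its limit has basis $\{\zeta_k\mid N_k\le K\}$.
\end{proof}

\end{document}
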